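# Nonradial oscillating solutions of nonlinear Helmholtz equations for every superlinear exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandel, Montefusco and Pellacci constructed a one-parameter family of radial oscillating solutions of $-\Delta u=g(u)$ in $\mathbb R^N$, where $g'(0)>0$. Under an analyticity condition satisfied by all their model nonlinearities, we show that each nonzero member lies in an infinite-dimensional family of nonradial solutions with the same sharp bounds. This covers $g(u)=u\pm|u|^{p-2}u$ for every $N\ge2$ and every $p>2$, including the long-range regime $p\le 2N/(N-1)$.

## 1. Results

Let $N\ge2$ and let $S\subset\mathbb R^N$ be the unit sphere. We study real solutions of
$$-\Delta u=g(u)\quad\text{in }\mathbb R^N. \tag{1}$$
As in [MMP], $g$ is odd and locally $C^{1,\sigma}$, $g'(0)>0$, and for some $\alpha_0\in(0,\infty]$ it is positive on $(0,\alpha_0)$ and negative on $(\alpha_0,\infty)$. After a dilation, $g'(0)=1$. We write
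$$g(t)=t+t\,h(|t|),\qquad G(t)=\int_0^tg .$$

### Previous results

The main theorem of [MMP] (Theorem 1.2) states the following. For $0<|\alpha|<\alpha_0$, the radial solution $U$ with $U(0)=\alpha$ oscillates and satisfies
$$\|U\|_\infty=|\alpha|,\qquad \|U'\|_\infty\le\sqrt{2G(\alpha)},\qquad |U|+|U'|+|U''|\asymp r^{(1-N)/2}\quad(r\ge1).$$
The model cases are the powers $t\pm|t|^{p-2}t$ and, before normalisation, the saturable nonlinearity $-ct+t/(c'+t^2)$ with $c'>0$ and $c<1/c'$. The authors ask for nonradial solutions in the saturable case. They also conjecture that
$$-\Delta u-u=Q(x)|u|^{p-2}u \tag{2}$$
has nonradial $L^p$ solutions for all $p>\frac{2N}{N-1}$, whatever the sign of $Q$.

For non-decaying $Q$, including $Q=\pm1$, the best nonradial results I know are these.

* Evéquoz and Weth [EW], Evéquoz [E] and [MMP] use dual variational methods, which require $p\ge\frac{2(N+1)}{N-1}$.
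* Mandel [M1], refining the method of Gutiérrez [Gu], obtains small solutions for $p>2+\frac{4N}{N^2-1}$. He proves the sharp pointwise decay for $p>\frac{3N-1}{N-1}$. His theorem covers the cubic and saturable models for $N\ge3$, but not for $N=2$.
* Gell-Redman, Hassell, Shapiro and Zhang [GHSZ] obtain small solutions with pointwise asymptotics for polynomial nonlinearities with $p>\frac{2(N+1)}{N-1}$.
* Symmetry under $O(k)\times O(N-k)$, with $k\le N/2$, lowers the variational threshold to $2+\frac4{N+k-2}$; see [M2], which follows [WY] and [MO].

All these thresholds are strictly above $\frac{2N}{N-1}$. For example, existence was known for $p>14/3$ when $N=2$, and for $p>7/2$ when $N=3$.

### New results

We add one hypothesis.

**(A)** For some $\alpha'>|\alpha|$ and $\vartheta,\sigma>0$, the function $h$ extends holomorphically to $\{0<|t|<\alpha',\ |\arg t|<\vartheta\}$, and $|h(t)|\le C|t|^\sigma$ there.

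Condition (A) holds for every $\alpha$ if $g$ is real analytic, as in the saturable model. It also holds for every $\alpha$ if $g(t)=t\pm|t|^{p-2}t$ with any real $p>2$.

For a function $\psi$ on $S$, let $\psi_\ell$ be its projection onto the spherical harmonics of degree $\ell$, and let $|\psi_\ell|$ be the $L^2(S)$ norm of that projection. For $\rho>0$ put
$$\mathcal B=\Big\{b=\sum_{\ell\ge2}b_\ell:\ \|b\|:=\sup_\ell e^{\rho\ell}|b_\ell|<\infty\Big\}.$$

**Theorem 1.** *Let $N\ge2$, $0<|\alpha|<\alpha_0$ and $\rho>0$, and assume (A). There are $\epsilon,\beta,c,C>0$ and classical solutions $u_b$ of (1), indexed by the real $b\in\mathcal B$ with $\|b\|<\epsilon$, such that $u_0=U$. The map $b\mapsto u_b$ is injective and continuous in the uniform $C^2$ norm. Moreover:*

1. *$u_b(0)=\alpha$, $|u_b(x)|<|\alpha|$ for $x\ne0$, and $|\nabla u_b|\le\sqrt{2G(\alpha)}$.*
2. *For all $x$,*
$$c(1+|x|)^{\frac{1-N}2}\le|u_b|+|\nabla u_b|\le |u_b|+|\nabla u_b|+|D^2u_b|\le C(1+|x|)^{\frac{1-N}2}.$$
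3. *The nodal set of $u_b$ is the union of the graphs $\{r_j(\theta)\theta:\theta\in S\}$, where $0<r_1<r_2<\cdots\to\infty$ are real analytic.*
4. *There is a positive real analytic function $\mathcal A$ on $S$ with*
$$|x|^{N-1}(u_b^2+|\nabla u_b|^2)=\mathcal A(x/|x|)^2+O(|x|^{-\beta}).$$
5. *A Euclidean isometry $O$ satisfies $u_{b'}=u_b\circ O$ if and only if $O\in O(N)$ and $b'=b\circ O$. In particular, for $b\neq0$ the solution $u_b$ is not radial about any point.*
6. *If $g(t)=t\pm|t|^{p-2}t$ and $\gamma:=\frac{(p-2)(N-1)}2\le1$, then, uniformly in $\theta$,*
$$r_j(\theta)=j\pi\mp\big(C_p\mathcal A(\theta)^{p-2}+o(1)\big)\int_1^{j\pi}t^{-\gamma}dt,\qquad C_p=\frac1\pi\int_0^\pi|\cos t|^pdt .$$

**Theorem 2.** *Let $N\ge2$ and $p>2$. Let $Q:\mathbb R^N\to\mathbb R$ extend to a bounded holomorphic function on $\{x+iy:|y|<c_*(1+|x|)\}$ for some $c_*>0$. There are $\rho,\epsilon>0$ such that, for every small $\alpha>0$, equation (2) has an injective continuous family of solutions $u_b$, indexed as above. They satisfy $u_b(0)=\alpha$ and properties 2–4, and they are nonradial for $b\ne0$.*

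An admissible coefficient is any real polynomial in $x/\sqrt{1+|x|^2}$. Thus $Q$ may be nonradial, sign-changing and non-decaying.

By property 2, the solutions lie in $W^{2,q}$ exactly for $q>\frac{2N}{N-1}$. This proves the conjecture of [MMP] for constant $Q$ of either sign and for all $Q$ as in Theorem 2. Existence holds even below the conjectured range of exponents. Theorem 1 also gives the saturable case in every dimension $N\ge2$, and it does not require $\alpha$ to be small.

I do not treat general $C^{1,\sigma}$ nonlinearities without (A), or coefficients $Q$ that are merely bounded or are nonconstant and periodic.

### Method

For $p\le\frac{2N}{N-1}$, property 6 shows that the phase drifts without bound, at a rate determined by the amplitude in each direction. The solutions are therefore not asymptotic to linear waves. In addition, $g$ is not smooth at $0$, which is a value $u$ takes infinitely often.

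We straighten all the nodal surfaces, which makes the problem analytic in $\theta$. We then let the radius of analyticity of each angular mode shrink, starting just before the turning point of that mode. An energy identity controls the remaining non-integrable terms.

Shrinking radii come from Cauchy–Kovalevskaya theory. They are combined with amplitude and phase variables for long-range Schrödinger evolutions in [GV] and [SW]. The decomposition (11) is a form of Alinhac's good unknown [Al].

## 2. Preliminaries

Assume $\alpha>0$, which is no loss since $g$ is odd. Put
$$d=N-1,\qquad \beta=\min\{\sigma d/4,\,1/4\},\qquad\delta=\beta/6,\qquad\langle s\rangle=1+s,\qquad\lambda=\ell+1 .$$
Implicit constants never depend on $s,\ell,j$ or on the data $f,b$ below. In Sections 2–5 we allow complex data.

### The radial solution

By [MMP, Lemma 2.5 and its proof], $U'^2+2G(U)$ is strictly decreasing. The zeros $s_j$ and the positive critical points $t_j$ of $U$ interlace: $0<s_1<t_1<s_2<\cdots$. Set $s_0=t_0=s_1/2$.

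The theorem of [MMP], the radial equation and (A) give
$$|U|+|U'|\asymp\langle s\rangle^{-d/2},\qquad |g'(U)-1|+|h(|U|)|\lesssim\langle s\rangle^{-2\beta}.$$
Also $U\in C^3(0,\infty)$, and $|U''|+|U'''|\lesssim s^{-d/2}$ for $s\ge s_0$.

The polar angle of $(U,-U')$ has derivative $(U'^2-UU'')/(U^2+U'^2)\to1$. Hence $s_{j+1}-s_j\to\pi$ and $t_{j+1}-t_j\to\pi$. It also follows that, for a large $R$,
$$|U(s)|\gtrsim \langle s\rangle^{-d/2}\min_{j\ge1}|s-s_j|\quad(s\ge0),\qquad \Theta:=s^d(U'^2-UU'')\asymp1\quad(s\ge R). \tag{3}$$

### Norms

Let $m=N+3$, and for $\lambda\ge1$ define
$$\tau=\lambda-\lambda^{1-4\delta},\qquad W(\lambda,s)=\frac\rho3\lambda\big(1+\langle\max\{s,\tau\}\rangle^{-\delta}\big),$$
$$E_\ell(s)=\lambda^{-m}e^{-W(\lambda,s)},\qquad E^+_\ell(s)=(1+\lambda\langle s\rangle^{\beta-1})E_\ell(s),\qquad \|\psi\|_s=\sup_\ell\frac{|\psi_\ell|}{E_\ell^+(s)}.$$
We often omit the index $\ell$. The weight $E$ is constant on $[0,\tau]$, and
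$$E'=\kappa E\quad(s>\tau),\qquad\kappa=\tfrac{\rho\delta}3\lambda\langle s\rangle^{-1-\delta}.$$

Since $\tau(1)=0$ and $4\delta\le d\tau/d\lambda\le1$, we have $1+\tau\ge4\delta\lambda$. So $\kappa$ is uniformly bounded for $s>\tau$. Consequently $E$ and $E^+$ change by bounded factors on intervals of bounded length. We use this without further comment. Clearly $\|1\|_s\lesssim1$ and $\|\psi\|_{C^k(S)}\le C_k\|\psi\|_s$ for every $k$.

**Lemma 3.** *We have $\|\psi\psi'\|_s\lesssim\|\psi\|_s\|\psi'\|_s$. Let $\Psi$ be holomorphic and bounded by $C_\Psi$ on a fixed polydisc about $0\in\mathbb C^n$. If the $n$-tuple $X$ has sufficiently small norm, then*
$$\|\Psi(X)\|_s\lesssim C_\Psi,\qquad\|\Psi(X)-\Psi(0)-\Psi'(0)X\|_s\lesssim C_\Psi\|X\|_s^2 .$$

*Proof.* The function $W/\lambda$ is nonincreasing in $\lambda$, so $W$ is subadditive in $\lambda$. It is also increasing, because almost everywhere
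$$\partial_\lambda W\ge\frac\rho3\Big(1-\frac{\delta\lambda}{1+\tau}\Big)>0 .$$

A product of harmonics of degrees $i\ge k$ contains only degrees $\ell$ with $|i-\ell|\le k$. For these, $\ell\le i+k\le2i$, and therefore
$$E_i^+E_k^+\lesssim(k+1)^{1-m}E^+_\ell .$$
We use the bound $\|\psi_k\|_\infty\lesssim(k+1)^{N/2}|\psi_k|$ on the factor of lower degree. For given $k$ and $\ell$ there are at most $2k+1$ values of $i$. The product estimate follows since $\sum_k(k+1)^{2+N/2-m}<\infty$. The other assertions follow by summing Taylor series. ∎

Let $T_\ell$ be the first zero of $U$ that is at least $\lambda^{1/(1-\beta)}$. Then $E^+\le2E$ on $[T_\ell,\infty)$.

Let $\mathcal Y$ be the Banach space of continuous functions $f$ on $[0,\infty)\times S$ with finite norm
$$\|f\|=\max\Big\{\sup_s\langle s\rangle^{d/2+2\beta}\|f(s)\|_s,\ \ \sup_\ell\sup_{s_j\ge T_\ell}\frac1{E_\ell(s_j)}\Big|\int_{T_\ell}^{s_j}s^dU'f_\ell\,ds\Big|\Big\}.$$

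## 3. The linearised equation

On harmonics of degree $\ell$, the operator $L=\Delta+g'(U)$ acts as
$$L_\ell=\partial_s^2+\frac ds\partial_s-V_\ell,\qquad V_\ell=\frac{\ell(\ell+d-1)}{s^2}-g'(U).$$

Suppose $L_\ell w_\ell=f_\ell$. For $s\ge R$ define $A=A_\ell(s)$ and $B=B_\ell(s)$ by
$$(w_\ell,w_\ell')=A\,(U,U')+B\,(U',U'').$$
Then $\Theta A=s^d(U'w_\ell'-U''w_\ell)$. Since $L_1U'=0$,
$$(\Theta A)'=s^dU'f_\ell+\big(\ell(\ell+d-1)-d\big)s^{d-2}U'w_\ell . \tag{4}$$
Moreover,
$$A'U+B'U'=0,\qquad A'U'+B'U''=f_\ell-AL_\ell U-BL_\ell U'.$$
Since $L_0U=g'(U)U-g(U)=O(s^{-d/2-2\beta})$, it follows that
$$|A'|+|B'|\lesssim s^{d/2}|f_\ell|+s^{-2\beta}|A|+\lambda^2s^{-2}(|A|+|B|). \tag{5}$$

**Proposition 4.** *There are radii $c_\ell>0$ and a linear map $(f,b)\mapsto w$ on $\mathcal Y\times\mathcal B$, commuting with $O(N)$ and with complex conjugation, such that $L_\ell w_\ell=f_\ell$ and $w_\ell(0+)=0$ for all $\ell$, and*
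$$w_\ell=O(s^2)\text{ as }s\to0\quad(\ell\le1),\qquad w_\ell(c_\ell)=b_\ell\quad(\ell\ge2).$$
*Fix $C_0,s_*>0$. If $\|f\|+\|b\|\le1$, then*
$$|\partial_s^kw_\ell|\lesssim\langle s\rangle^{-d/2}(\lambda/\langle s\rangle)^{k-1}E\qquad(s\le C_0\lambda,\ k=0,1,2), \tag{6}$$
*where $s\ge s_*$ is required if $k\geq1$, and*
$$|A|\lesssim E,\qquad|B|\lesssim(1+s^{1-\beta}/\lambda)E\qquad(s\ge\max\{\lambda,R\}). \tag{7}$$

*Proof.* We fix $R$ large enough for Step 3, and then take $\ell_0$ sufficiently large.

*Construction.* For $\ell\ge\ell_0$ and $0<s\le\tau$, we have $\lambda(\lambda-s)\ge\lambda^{2-4\delta}$. Hence
$$s^2V_\ell\ge\lambda^2-s^2-C\lambda^{2-2\beta}\ge\tfrac12\lambda(\lambda-s).$$
Treating $s\le\lambda/2$ and $s>\lambda/2$ separately gives
$$V_\ell\gtrsim\lambda^2\langle s\rangle^{-2-4\delta}\quad\text{on }(0,\tau]. \tag{8}$$

Let $J_\ell\sim s^\ell$ be the solution of $L_\ell J_\ell=0$ that is regular at $0$. Choose $c_\ell$ so that $J_\ell>0$ on $(0,c_\ell]$. By (8) we may take $c_\ell=\tau$ for $\ell\ge\ell_0$, and we do so. On $(0,c_\ell]$ set
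$$w_\ell(s)=J_\ell(s)\Big(\frac{b_\ell}{J_\ell(c_\ell)}+\int_{c_\ell}^s\frac1{t^dJ_\ell(t)^2}\int_0^t\eta^dJ_\ell(\eta) f_\ell(\eta)\,d\eta\,dt\Big).$$
For $\ell\le1$ we have $b_\ell=0$, and we replace the lower limit $c_\ell$ by $0$. Continue $w_\ell$ to all $s>0$ by the ODE.

All assertions except the estimates are now immediate. On any fixed bounded interval the estimates are also immediate for any fixed finite set of modes.

*Step 1: $s\le\tau$ and $\ell\ge\ell_0$.* Here $E$ is constant and $|f_\ell|\le2\lambda\langle s\rangle^{-d/2-1-6\delta}E$. Let
$$\Gamma=\lambda^{-1}E\,(1+s^2)^{(1-d/2-2\delta)/2}.$$
By (8),
$$|\Gamma''+\tfrac ds\Gamma'|\lesssim\langle s\rangle^{-2}\Gamma\lesssim\lambda^{4\delta-2}V_\ell\Gamma .$$
Thus $-L_\ell\Gamma\ge\frac12V_\ell\Gamma\gtrsim|f_\ell|$. Also $|b_\ell|\lesssim\Gamma(\tau)$, because $W\le2\rho\lambda/3$. The maximum principle, applied to $\operatorname{Re}\langle w_\ell,Y\rangle$ for each unit harmonic $Y$, gives $|w_\ell|\lesssim\Gamma$.

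The function $y=s^{d/2}w_\ell$ solves
$$y''+\big(g'(U)-\mu_\ell s^{-2}\big)y=s^{d/2}f_\ell,\qquad\mu_\ell=(\ell+\tfrac d2)(\ell+\tfrac d2-1). \tag{9}$$
For $s_*/2\le s\le\tau$ we therefore have $|y|\lesssim\lambda^{-1}s^{1-2\delta}E$ and $|y''|\lesssim\lambda s^{-1-2\delta}E$. Interpolation on $[s-s/\lambda,s]$ gives $|y'|\lesssim s^{-2\delta}E$ for $s_*\le s\le\tau$. This proves (6) for $s\le\tau$, and shows that
$$|y(\tau)|+|y'(\tau)|\lesssim\lambda^{-2\delta}E(\tau).$$

In the next two steps we use the following consequence of $E'=\kappa E$. On an interval starting at $s'\ge\tau$,
$$n'\le\tfrac12\kappa n+C_1\kappa E\quad\Longrightarrow\quad n/E\le\max\{n(s')/E(s'),\,2C_1\}. \tag{10}$$

*Step 2: $\tau\le s\le T_\ell$ and $\ell\ge\ell_0$.* Here $s\gtrsim\lambda\gtrsim s^{1-\beta}$. Put
$$\omega^2=1-(1-\lambda^{-4\delta})\tau^2/s^2,\qquad n=(|y'|^2+\omega^2|y|^2)^{1/2}.$$
Then $\lambda^{-2\delta}\le\omega\le1$, and
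$$0\le\omega'/\omega\le\lambda^{2+4\delta}s^{-3},\qquad|\omega^2-g'(U)+\mu_\ell s^{-2}|\lesssim\lambda^{2-4\delta}s^{-2}+s^{-2\beta}.$$
By (9),
$$n'\le C\big(\lambda^{2+4\delta}s^{-3}+\lambda^{2-2\delta}s^{-2}+\lambda^{2\delta}s^{-2\beta}\big)n+s^{d/2}|f_\ell| .$$
The coefficient of $n$ is $O(\lambda^{-\delta}\kappa)$, so it is at most $\kappa/2$. The last term is $\lesssim\lambda s^{-1-\beta}E\lesssim\lambda^{-5\delta}\kappa E$.

Now (10) gives $n\lesssim\lambda^{-2\delta}E$. Hence $|y|+|y'|+|y''|\lesssim E$. This proves (7) for $s\le T_\ell$. It also completes the proof of (6), since $C_0\lambda\le T_\ell$ for all but finitely many $\ell$.

*Step 3: $s\ge\max\{T_\ell,R\}$, for all $\ell$.* Here $\lambda s^{\beta-1}\le1$. Let $\Pi(s)=\int_{T_\ell}^st^dU'f_\ell\,dt$. The two parts of the norm of $\mathcal Y$ together give $|\Pi|\lesssim E$. Put
$$n=|\Theta A-\Pi|+\lambda s^{\beta-1}|B| .$$
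Then $|A|\lesssim n+E$ and $\lambda^2s^{-2}(|A|+|B|)\lesssim\lambda s^{-1-\beta}(n+E)$. So (4) and (5) give, almost everywhere,
$$n'\le C\lambda s^{-1-\beta}(n+E).$$
The constant does not depend on $\ell_0$ and does not grow when $R$ is increased. Since $\beta>\delta$, the coefficient is at most $\kappa/2$ for large $R$. At the initial point $n\lesssim E$, so (10) proves (7). ∎

Since $E_\ell$ decays exponentially in $\ell$, the sum $w=\sum w_\ell$ is $C^2$ for $s>0$. It tends to $0$ uniformly as $s\to0$.

## 4. Amplitude and phase

For $j\ge1$ choose smooth functions $\chi_j$ supported in $[s_{j-1},s_{j+1}]$, with uniformly bounded $C^2$ norms and with $\sum\chi_j=1$ on $[s_1,\infty)$. Choose $\tilde\chi_j$ in the same way for the points $t_j$. Given $w$ from Proposition 4, define $\phi$, $a$ and $z$ by
$$\phi=-\sum_j\chi_j(s)\frac{w(s_j,\theta)}{U'(s_j)},\qquad a=\sum_j\tilde\chi_j(s)\frac{w(t_j,\theta)}{U(t_j)},\qquad w=aU-\phi U'+z . \tag{11}$$
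Then $a=\phi=0$ on $[0,s_0]$, and $z(s_j,\cdot)=z(t_j,\cdot)=0$ for $j\ge1$.

Let $\Omega$ range over the rotation fields $x_i\partial_k-x_k\partial_i$ with $i<k$. They preserve the degree of a harmonic, and satisfy $|\Omega\psi_\ell|\lesssim\lambda|\psi_\ell|$ and $\Delta_S=\sum\Omega^2$.

Let $X$ be the finite list consisting of $\phi/s$ and of
$$(s^{-1}\Omega)^i\partial_s^ka,\quad(s^{-1}\Omega)^i\partial_s^k\phi\quad(1\le i+k\le2),\qquad s^{d/2}(s^{-1}\Omega)^i\partial_s^kz\quad(0\le i+k\le2).$$

**Lemma 5.** *For $s\ge s_0$,*
$$\|a\|_s+s^\beta\|X\|_s+s^\beta\|z/U\|_s\lesssim\|f\|+\|b\| .$$

*Proof.* Normalise $\|f\|+\|b\|\le1$. Fix a large $C_0$, and note that $s^{-\beta}E^+\asymp(s^{-\beta}+\lambda/s)E$.

Suppose first that $s\le C_0\lambda$. By (6), used with a larger constant, for $k\le2$ we have
$$|\partial_s^ka_\ell|+|\partial_s^k\phi_\ell|\lesssim(s/\lambda)E,\qquad s^{d/2}|\partial_s^kz_\ell|\lesssim(\lambda/s)^{k-1}E .$$
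Hence $|a_\ell|\lesssim E$ and $|X_\ell|\lesssim(\lambda/s)E$.

Suppose next that $s>C_0\lambda$. By (5) and (7), within bounded distance of $s$,
$$|A|\lesssim E,\qquad\frac\lambda s(|A|+|B|)+|A'|+|B'|\lesssim s^{-\beta}E^+ .$$
We have $a_\ell(t_j)=A(t_j)$ and $\phi_\ell(s_j)=-B(s_j)$. Since the cutoffs sum to $1$, we obtain $|a_\ell|\lesssim E$ and
$$\frac\lambda s(|a_\ell|+|\phi_\ell|)+|A-a_\ell|+|B+\phi_\ell|+\sum_{k=1}^2\big(|\partial_s^ka_\ell|+|\partial_s^k\phi_\ell|\big)\lesssim s^{-\beta}E^+ .$$
Furthermore,
$$z_\ell=(A-a_\ell)U+(B+\phi_\ell)U',\qquad z_\ell'=(A-a_\ell)U'+(B+\phi_\ell)U''-a_\ell'U+\phi_\ell'U'.$$
These formulas and the derivative of the second give $s^{d/2}|\partial_s^kz_\ell|\lesssim s^{-\beta}E^+$ for $k\le2$. As $\lambda/s\le1$, the bound for $X$ follows.

Finally, the bound for $z/U$ follows from $z(s_j)=0$, the bound for $z_s$, and (3). ∎

## 5. The nonlinear equation

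Let $(f,b)$ lie in a small ball $\mathcal U$ about $0$ in the complex space $\mathcal Y\times\mathcal B$. We seek $u$ in the form $u(r\theta)=\tilde u(s,\theta)$, where
$$r=s+\phi,\qquad\tilde u=e^a(U+z)=U\xi,\qquad\xi=e^a(1+z/U).$$
In the coordinates $(s,\theta)$, the fields $\partial_r$ and $\Omega$ become
$$D_r=(1+\phi_s)^{-1}\partial_s,\qquad D_\Omega=\Omega-(\Omega\phi)D_r .$$
The identities $[D_r,D_\Omega]=0$, $D_rr=1$ and $D_\Omega r=0$ hold for complex $\phi$ as well.

Define $\mathcal E=\mathcal P+\mathcal N$, where
$$\mathcal P=e^{-a}\Big(D_r^2+\frac drD_r+\frac1{r^2}\sum D_\Omega^2+1\Big)\tilde u,\qquad\mathcal N=(U+z)\,h(|U|\xi),$$
and $h(0)=0$. For real data $\xi>0$, so $\mathcal E=0$ is equation (1) in the new coordinates.

**Lemma 6.** *At $(f,b)=0$, the function $\mathcal E$ vanishes and has differential $(f,b)\mapsto f$. On $\mathcal U$,*
$$\|\mathcal P\|_s+\|\mathcal N\|_s\lesssim\langle s\rangle^{-d/2-2\beta}.$$

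*Proof.* Take real data $(tf,tb)$ and let $t\to0$. Since $U\in C^3$, (11) gives
$$e^{ta}(U+tz)=U(s+t\phi)+tw+o(t)\quad\text{in }C^2_{\rm loc}((0,\infty)\times S).$$
The function $U(s+t\phi)$ solves the transformed equation exactly. Hence $\mathcal E=tLw+o(t)=tf+o(t)$. At each point $\mathcal E$ is holomorphic in $(f,b)$, so the first claim follows.

Let $s\ge s_0$. As a function of $(a,z/U)$, the term $\mathcal N$ is holomorphic on a fixed polydisc by (A). It is bounded there by $C|U|^{1+\sigma}\lesssim s^{-d/2-2\beta}$. By Lemmas 3 and 5, both $\mathcal N$ and its remainder after linearisation at $0$ have norm $\lesssim s^{-d/2-2\beta}$.

Next, $s^{d/2}\mathcal P$ is a polynomial in $X$, $(1+\phi_s)^{-1}$ and $(1+\phi/s)^{-1}$, with bounded coefficients depending only on $s$. Indeed, the factor $e^a$ cancels, and every term of $D_\Omega^2\tilde u$ contains exactly two angular derivatives, which absorb the factor $s^{-2}$. So the remainder of $\mathcal P$ after linearisation has norm
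$$\lesssim s^{-d/2}\|X\|_s^2\lesssim s^{-d/2-2\beta}.$$
Adding the two remainders gives $\|\mathcal E-f\|_s\lesssim s^{-d/2-2\beta}$, which proves the bound.

For $s\le s_0$ we have $\mathcal E=f+g(U+w)-g(U)-g'(U)w$, with $U$ bounded below by a positive constant. There (6) and Lemma 3 suffice. This formula also shows that $\mathcal E$ is continuous up to $s=0$. ∎

Lemma 6 does not control the integrals in the norm of $\mathcal Y$, because $s^{-2\beta}$ is not integrable. For these we use the multiplier
$$M=e^ar^d\tilde u_s .$$
By Lemmas 3 and 5, for $s\ge s_0$,
$$\|M-s^dU'\|_s\lesssim s^{d/2}(\|f\|+\|b\|). \tag{12}$$

**Lemma 7.** *For $(f,b)\in\mathcal U$ and $s\ge s_1$,*
$$M\mathcal E=\partial_sH+\sum_\Omega\Omega Z_\Omega+Z,\qquad\|H\|_s\lesssim1,\qquad\|Z_\Omega\|_s+\|Z\|_s\lesssim s^{-1-\beta}.$$

*Proof.* Let
$$v=r^{d/2}\tilde u,\qquad q_\Omega=r^{-1}D_\Omega v,\qquad K=\int_0^{|U|\xi}t\,h(t)\,dt .$$
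Between consecutive zeros of $U$ we have $|U|\xi=\pm\tilde u$ with a fixed sign. Hence $M\mathcal N=r^d\partial_sK$. Both $K$ and $\partial_sK$ extend continuously by $0$ to the zeros.

Next, with $\mu_0=d(d-2)/4$,
$$r^{d/2}\tilde u_s=v_s-\frac{d\,r_s}{2r}v,\qquad r^{d/2}e^a\mathcal P=D_r^2v+v+r^{-2}\Big(\sum D_\Omega^2v-\mu_0v\Big).$$
We have $v_s(D_r^2v+v)=\frac12\partial_s\big((D_rv)^2+v^2\big)$, and
$$r^{-2}D_rv\,D_\Omega^2v=D_\Omega(r^{-1}q_\Omega D_rv)-\tfrac12D_r(q_\Omega^2)-r^{-1}q_\Omega^2 .$$
Multiply the last identity by $r_s$ and use $r_sD_\Omega F=\Omega(r_sF)-\partial_s(F\,\Omega\phi)$. This gives the stated formula, with
$$H=\tfrac12\big((D_rv)^2+v^2\big)+r^dK-\sum\Big(\tfrac12q_\Omega^2+\frac{\Omega\phi}r\,q_\Omega D_rv\Big),\qquad Z_\Omega=\frac{v_sq_\Omega}r,$$
$$Z=-\frac{r_s}r\Big(\sum q_\Omega^2+d\,r^dK+\frac d2\,v\,r^{d/2}e^a\mathcal P\Big)-\frac{\mu_0vv_s}{r^2}.$$
By Lemmas 3, 5 and 6, in the norm $\|\cdot\|_s$:

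* $v$, $v_s$, $r_s^{\pm1}$ and $s/r$ are $O(1)$;
* $q_\Omega$ and $\Omega\phi/r$ are $O(s^{-\beta})$;
* $r^dK$ and $r^{d/2}e^a\mathcal P$ are $O(s^{-2\beta})$.

The estimates follow. ∎

On $[T_\ell,\infty)$ the weight $E$ is increasing, $E^+\le2E$, and $\lambda s^{-1-\beta}E\lesssim E'$. Lemma 7 therefore gives, for $s_j\ge T_\ell$,
$$\Big|\int_{T_\ell}^{s_j}(M\mathcal E)_\ell\,ds\Big|\lesssim E(s_j)+\int_{T_\ell}^{s_j}\lambda s^{-1-\beta}E\,ds\lesssim E(s_j). \tag{13}$$

We now replace $\mathcal E=0$ by an equivalent equation adapted to (13). On $I_j=[s_j,s_{j+1}]$, $j\ge1$, let
$$\Lambda=U^2U'\Big/\int_{I_j}t^dU^2U'^2\,dt .$$
Then $\Lambda$ vanishes at the endpoints, $|\Lambda|\lesssim s^{-d/2}$, and $\int_{I_j}s^dU'\Lambda\,ds=1$. Define $\mathcal F=\mathcal E$ on $[0,s_1]$, and
$$\mathcal F=\mathcal E+\Lambda(s)\int_{I_j}(M-t^dU')\,\mathcal E\,dt\quad\text{on }I_j .$$
By construction,
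$$\int_{I_j}s^dU'\mathcal F\,ds=\int_{I_j}M\mathcal E\,ds .$$
So Lemma 6, (12) and (13) show that $\mathcal F$ maps $\mathcal U$ boundedly into $\mathcal Y$. The added term vanishes to second order at $(f,b)=0$.

If $\mathcal F=0$, then (12) gives
$$\sup_{I_j\times S}|\mathcal E|\le C(\|f\|+\|b\|)\sup_{I_j\times S}|\mathcal E| .$$
Hence $\mathcal F=0$ implies $\mathcal E=0$ when $\mathcal U$ is small.

**Proposition 8.** *For small $b$ there is a unique small $f=f(b)\in\mathcal Y$ with $\mathcal F(f,b)=0$. The map $b\mapsto f(b)$ is Lipschitz, vanishes at $0$, and commutes with $O(N)$ and with conjugation.*

*Proof.* Put $\mathcal T(f,b)=f-\mathcal F(f,b)$. The norm of $\mathcal Y$ is the supremum of $|\varphi(\cdot)|$ over a family of linear functionals $\varphi$. Each is a weighted point value or finite integral in $s$, paired with a unit harmonic.

Each $\varphi\circ\mathcal T$ is holomorphic on $\mathcal U$, is bounded uniformly in $\varphi$, and vanishes to second order at $0$. Cauchy's estimates give, for $\eta,\eta'$ in a smaller ball,
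$$\|\mathcal T(\eta)-\mathcal T(\eta')\|\le C(\|\eta\|+\|\eta'\|)\|\eta-\eta'\| .$$
So for small $\epsilon$ and $\|b\|<\epsilon$, the map $\mathcal T(\cdot,b)$ is a contraction of $\{\|f\|\le\epsilon\}$, and its fixed point is Lipschitz in $b$. The symmetry statements follow from uniqueness. ∎

## 6. Proof of Theorem 1

Take $b$ real and small, and $f=f(b)$. By Lemma 5, $|\phi_s|\le\frac12$ and $|\phi|\le s/2$. So $s\theta\mapsto(s+\phi)\theta$ is a diffeomorphism of $\mathbb R^N$, equal to the identity near $0$. Define $u_b((s+\phi)\theta)=\tilde u(s,\theta)$.

This function solves (1) away from $0$ and tends to $\alpha$ at $0$. A bounded isolated singularity is removable for $N\ge2$, so $u_b$ is a classical solution on $\mathbb R^N$. The degree-one component of $u_b(s\,\cdot)$ is $w_1(s)=O(s^2)$. Hence $\nabla u_b(0)=0$.

**Property 2.** For $s\le s_0$, the function $u_b$ is uniformly close to $U>0$. For $s\ge s_0$, Lemma 5 gives
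$$|\tilde u-U|+|\tilde u_s-U'|\lesssim\|b\|s^{-d/2}.$$
This proves the lower bound, and the upper bound for $|u_b|$. Since $g$ is locally Lipschitz and $g(0)=0$, interior elliptic estimates then give
$$\|u_b\|_{C^{2,1/2}(B_1(x))}\lesssim(1+|x|)^{-d/2}. \tag{14}$$

**Continuity.** The functions $\phi$ and $\tilde u$, and hence $u_b$, depend continuously on $b$ in the locally uniform topology. By (14) and interpolation, the dependence is continuous in the uniform $C^2$ norm.

**Property 1.** The strict decrease of $U'^2+2G(U)$ and the decay of $U$ and $U'$ give $\sup|U'|<\sqrt{2G(\alpha)}$. They also give $\sup_{s\ge s'}|U|<\alpha$ for every $s'>0$. These strict inequalities persist for $u_b$ when $b$ is small.

The Hessian of $U(|x|)$ at $0$ is $-\frac{g(\alpha)}NI$. So $u_b$ is positive and strictly concave on a fixed ball about its critical point $0$. Property 1 follows.

**Property 3.** Since $\tilde u=U\xi$ with $\xi>0$, the nodal surfaces are given by $r_j=s_j+\phi(s_j,\cdot)$. These functions are real analytic, because their harmonic components decay exponentially.

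**Property 4.** Lemma 7 with $\mathcal E=0$ gives $|\partial_sH_\ell|\lesssim s^{-1-\beta}e^{-\rho\ell/3}$. Hence $H=H_\infty+O(s^{-\beta})$ uniformly, with $H_\infty$ real analytic. The formula for $H$ shows that
$$2H=v^2+(D_rv)^2+O(s^{-\beta})=r^d(u_b^2+|\nabla u_b|^2)+O(s^{-\beta}).$$
Property 2 gives $H_\infty>0$. Take $\mathcal A=\sqrt{2H_\infty}$.

**Injectivity and property 5.** The nodal surfaces of $u_b$ determine $\phi$, and hence $\tilde u$. The values $\tilde u(t_j,\cdot)=e^{a(t_j,\cdot)}U(t_j)$ determine $a$. This determines $z$, then $w$, and finally $b_\ell=w_\ell(c_\ell)$. So $b\mapsto u_b$ is injective.

By construction, $u_b\circ O=u_{b\circ O}$ for $O\in O(N)$. By property 1, any isometry $O$ with $u_{b'}=u_b\circ O$ fixes $0$. Property 5 follows.

**Property 6.** Let $\Psi$ be the polar angle of $(v,-D_rv)$. The equation gives $D_r\Psi=1+\mathcal R$, where
$$\mathcal R=\frac{\pm r^{-\gamma}|v|^p+r^{-2}v\big(\sum D_\Omega^2v-\mu_0v\big)}{v^2+(D_rv)^2}.$$
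The angle increases by $\pi$ between consecutive zeros, so
$$r_{j+1}-r_j=\pi-\int_{I_j}\mathcal R\,r_s\,ds . \tag{15}$$

Call $\nu\in(0,1)$ admissible if $\|\Omega\phi(s)\|_{C^k(S)}=O(s^{1-\nu})$ for all $k$ and $\Omega$. By Lemma 5, $\beta$ is admissible. By Lemmas 3 and 5, the functions $v,v_s,v_{ss},\phi/s,\phi_s,\phi_{ss}$ and $|v|^p=(r^{d/2}|U|\xi)^p$ are bounded in every $C^k(S)$. The denominator of $\mathcal R$ is bounded below for large $s$. Thus, if $\nu$ is admissible,
$$\|r^{-2}D_\Omega^2v\|_{C^k}=O(s^{-2\nu}),\qquad\|\mathcal R\|_{C^k}=O(s^{-\gamma}+s^{-2\nu}).$$
Sum (15) and use $\Omega\phi=\sum\chi_j\Omega r_j$. This shows that every positive $\nu'<\min\{\gamma,2\nu\}$ is admissible. After finitely many steps we reach an admissible $\nu>\gamma/2$. Therefore
$$\mathcal R=\pm r^{-\gamma}\mathcal A^{p-2}|\cos\Psi|^p+o(s^{-\gamma}).$$
On $I_j$ we have $r\sim j\pi$ and $r_s\,ds=(1+o(1))\,d\Psi$. So (15) becomes
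$$r_{j+1}-r_j=\pi\mp\big(C_p\mathcal A^{p-2}+o(1)\big)\pi(j\pi)^{-\gamma}.$$
Summing over $j$ proves property 6. ∎

## 7. Proof of Theorem 2

Replacing $u$ by $\alpha u$ turns (2) into
$$\Delta u+u+\varepsilon Q|u|^{p-2}u=0,\qquad\varepsilon=\alpha^{p-2}.$$
We apply Sections 2–4 with $g(t)=t$, $U(0)=1$ and $\sigma=p-2$. In Section 5 we treat $\varepsilon$ as an additional small complex parameter, and take
$$\mathcal N=\varepsilon Q(r\theta)(U+z)(|U|\xi)^{p-2},\qquad K=\frac\varepsilon pQ(r\theta)(|U|\xi)^p .$$
We claim that, for $\rho$ small enough,
$$\|Q(r\theta)\|_s+\|(x\cdot\nabla Q)(r\theta)\|_s\lesssim1. \tag{16}$$

To prove this, expand $Q(s(1+t)\theta)=\sum_nQ^{(n)}(s,\theta)t^n$. By hypothesis, $Q^{(n)}(s,\cdot)$ is holomorphic and bounded by $C^{n+1}$ on a complex neighbourhood of $S$ that is independent of $s$ and $n$. Cauchy's estimates give
$$\|\Delta_S^kQ^{(n)}\|_\infty\le C^{n+1}(C_1k)^{2k}.$$
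Taking $k=\lfloor\ell/(eC_1)\rfloor$ gives $|Q^{(n)}_\ell|\lesssim C^{n}e^{-\rho\ell}$ for some $\rho>0$. With this $\rho$ we have $\|Q^{(n)}\|_s\lesssim C^n$. Substituting $t=\phi/s$ and using Lemma 3 bounds the first term of (16). The function $x\cdot\nabla Q$ satisfies the same hypothesis as $Q$ with a smaller $c_*$, so the second term is bounded in the same way.

By (16), $\|\mathcal N\|_s\lesssim\langle s\rangle^{-d/2-2\beta}$. The term $\mathcal P$ obeys the same bound, by Lemma 6 for $g(t)=t$. The only change in Lemma 7 is the additional term
$$-\frac\varepsilon p\,r^{d-1}r_s\,(x\cdot\nabla Q)(r\theta)\,(|U|\xi)^p$$
in $Z$. By (16), its norm is $O(s^{-1-2\beta})$.

Thus $\mathcal F(f,b,\varepsilon)$ is again bounded into $\mathcal Y$. By the Cauchy estimates used in Proposition 8, it equals $f+\varepsilon f^*$, for a fixed $f^*\in\mathcal Y$, plus a remainder satisfying the same quadratic Lipschitz estimate. The contraction principle gives a solution $f(b,\varepsilon)$, Lipschitz in $(b,\varepsilon)$, with $f(0,0)=0$.

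The proofs in Section 6 of continuity, injectivity, properties 2–4 and the strict maximum of $|u_b|$ at $0$ apply with $\|b\|+|\varepsilon|$ in place of $\|b\|$. If $u_b$ is radial about some point, that point must therefore be $0$. The reconstruction in Section 6 then shows that $w$ is radial, so $b=0$. ∎
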